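\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf Lifetime of oscillator and Landau levels for twisted N-enlarged Newton-Hooke space-times}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known energy levels of the oscillator on twisted N-enlarged Newton-Hooke space-time are instantaneous eigenvalues of a time-dependent Hamiltonian. We determine their fate under the Schr\"odinger evolution for every $N$. The space-times fall into three classes. In the first the level populations converge, and in the second Floquet theory applies. In the third we prove that, for almost every frequency, the energy grows as $2^{t/\pi\tau}$ and a level of angular momentum $\pm l$ has the asymptotic half-life $\pi\tau/(l+1)$. Here $\tau$ is the cosmological time, and the rates do not depend on the size of the deformation. No randomness of phases is assumed. For the Landau levels we find the sharp threshold at which the mean level number diverges in finite time.
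\end{abstract}

\section{Introduction}

Noncommuting coordinates, introduced by Snyder \cite{snyder}, are now studied mainly as a model of space-time at the Planck scale \cite{dfr}. In the nonrelativistic setting, twists of the N-enlarged Newton-Hooke Hopf algebras $NH_\pm$ give a commutator of two spatial coordinates which depends on time \cite{nnh}. Daszkiewicz \cite{dasz} diagonalized the oscillator Hamiltonian on these spaces at each fixed $t$. He obtained the levels
\begin{equation}
E_{n_+,n_-}(t)=\Omega_+(t)\left(n_++\tfrac12\right)+\Omega_-(t)\left(n_-+\tfrac12\right), \label{levels}
\end{equation}
and showed that for a special momentum commutator they become Landau levels. The corresponding eigenvectors do not in general solve the Schr\"odinger equation. Formula (\ref{levels}) therefore does not tell us what energy the particle has at a later time.

The evolution on time-dependent noncommutative planes has been studied with the invariants of Lewis and Riesenfeld \cite{lr}; see also \cite{fg}. Dey and Fring \cite{df} reduced the present Hamiltonian to an Ermakov-Pinney equation. For a nonconstant spatial commutator they solved it on backgrounds chosen to make it integrable, and they treated prescribed backgrounds numerically. Further integrable backgrounds were found in \cite{dgg,dutta}. These results do not give the long-time behaviour on the twisted spaces, where the background is dictated by the Hopf algebra.

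Here we find that behaviour. The main result concerns the $3(N-2)$ twists of $NH_-$ whose commutator is unbounded and vanishes periodically. For almost every frequency, a particle prepared in the level $(n_+,n_-)$ has mean energy and survival probability
\begin{equation}
\langle\hat H(t)\rangle=\omega\,2^{\,t/\pi\tau+O(t^{1-\delta})},\qquad
{\cal P}(t)=2^{-(|n_+-n_-|+1)\,t/\pi\tau+O(t^{1-\delta})}, \label{main}
\end{equation}
with some $\delta>0$. By contrast, the levels (\ref{levels}) are bounded by a power of $t$. We also show that exceptional frequencies exist, and we treat the remaining twists and the Landau case.

The mechanism behind (\ref{main}) is the stochastic resonance of Kofman, Linde and Starobinsky \cite{kls}, in which quanta are created at each zero of an oscillating coefficient. In cosmology the growth rate is computed by assuming that the phases between the zeros are random \cite{kls,bgs,ab}, and for simple zeros that assumption predicts our factor 2. Rigorous counterparts are known for phases generated by an ergodic system, where one can average over the initial phase \cite{herman,avila,kruger}, and for barriers at exponentially growing distances \cite{zlatos}. In our problem there is no free initial phase, the phases grow only polynomially, and the scatterings are only asymptotically identical. To our knowledge the growth law has not been proved in this situation. Our proof borrows from \cite{herman,avila} the idea of continuing the phases into the complex domain.

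Section 2 describes the space-times. Section 3 reduces the dynamics to a $2\times2$ system and settles the two simpler classes. Section 4 proves (\ref{main}), Section 5 deals with the Landau levels, and Section 6 contains final remarks.

\section{Twisted N-enlarged Newton-Hooke space-times}

The twisted spaces are written out in \cite{nnh,dasz} for $N=6$. To cover every $N$, put
\begin{equation}
\varphi_n(s)=n!\sum_{j\ge0}\frac{(\pm1)^js^{n+2j}}{(n+2j)!}\qquad\text{for }NH_\pm .
\end{equation}
Then $\varphi_n'=n\varphi_{n-1}$ for $n\geq1$, and $\varphi_0'=\pm\varphi_1$. Hence the commuting operators ${\cal G}^{(n)}_i=i\tau^n\varphi_n(t/\tau)\partial_i$, $0\le n\le N$, together with rotations and time translation, represent the N-enlarged Newton-Hooke algebra.

The inverse of the Abelian twist $\exp(i\kappa\,{\cal G}_1^{(\mu)}\wedge{\cal G}_2^{(\nu)})$ acts as $\exp(if(t)\,\partial_1\wedge\partial_2)$, so that
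\begin{equation}
[\,\hat x_1,\hat x_2\,]=2if(t),\qquad f(t)=\kappa\,\tau^{\mu+\nu}\varphi_\mu(t/\tau)\,\varphi_\nu(t/\tau). \label{space}
\end{equation}
We take $0\le\mu\le\nu\le N$ and $\kappa\ne0$. For $N=6$ these are the functions of \cite{dasz}. The Galilei limit $\tau\to\infty$ gives $f=\kappa t^{\mu+\nu}$.

For $NH_+$ every $\varphi_n$ is positive for $s>0$ and grows like $e^s$. For $NH_-$ we have
\begin{equation}
\varphi_0=\cos s,\quad \varphi_1=\sin s,\quad \varphi_2=2(1-\cos s),\quad
\varphi_n=n(n-1)\left(s^{n-2}-\varphi_{n-2}\right). \label{rec}
\end{equation}
For $n\ge3$ the function $\varphi_n$ is an iterated integral of $\varphi_2\geq0$, up to a positive factor, so it is positive for $s>0$. By (\ref{rec}) it behaves like $n(n-1)s^{n-2}$. We thus have three classes.

\medskip
\noindent{\bf A)} All twists of $NH_+$, the Galilei limits, and the twists of $NH_-$ with $\mu\ge3$. Here $f$ has no zeros for $t>0$.

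\medskip
\noindent{\bf B)} The twists of $NH_-$ with $\nu\le2$. Here $f$ is periodic.

\medskip
\noindent{\bf C)} The twists of $NH_-$ with $\mu\le2<\nu$. Here the amplitude of $f$ grows like $t^{\nu-2}$. In each period $2\pi\tau$ there are two simple zeros ($\mu=0,1$) or one double zero ($\mu=2$).

\section{Quantum oscillator model and its time evolution}

\subsection{Transition probabilities}

We set $\hbar=1$. As in \cite{dasz}, we let $[\,\hat p_1,\hat p_2\,]=2ig(t)$ and use canonical operators $x_i,p_i$ with
\begin{equation}
\hat x_1=x_1-fp_2,\quad \hat x_2=x_2+fp_1,\quad \hat p_1=p_1+gx_2,\quad \hat p_2=p_2-gx_1 .
\end{equation}
The Hamiltonian is $\hat H=\hat p^{\,2}/2m+m\omega^2\hat x^2/2$. As in \cite{df}, the evolution is the one generated by $\hat H(t)$ in this representation. It starts at $t_0=\tau s_0$.

We measure $x$ in units of $(m\omega)^{-1/2}$ and $p$ in units of $(m\omega)^{1/2}$, and define
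\begin{equation}
s=t/\tau,\qquad \lambda=\omega\tau,\qquad F(s)=m\omega f=\tilde\kappa\,\varphi_\mu\varphi_\nu,\qquad G(s)=g/m\omega,
\end{equation}
where $\tilde\kappa=m\omega\kappa\tau^{\mu+\nu}$. Until Section 5, $G$ is any smooth $2\pi$-periodic function. This includes the purely spatial deformation $g=0$. In the Galilei case $\tau$ is just a unit of time, $F=\tilde\kappa s^{\mu+\nu}$, and we take $G$ constant. With $L=x_1p_2-x_2p_1$ we get
\begin{equation}
\hat H=\frac\omega2\left[(1+F^2)p^2+(1+G^2)x^2\right]-\omega(F+G)L .
\end{equation}

Let a prime denote $d/ds$, and put
\begin{equation}
w=\sqrt{(1+F^2)(1+G^2)},\qquad Z=\sqrt{\frac{1+G^2}{1+F^2}},\qquad v=\frac{Z'}{2Z},
\end{equation}
\begin{equation}
\hat a_j=\frac{Z^{1/2}x_j+iZ^{-1/2}p_j}{\sqrt2},\qquad
\hat a_\pm=\frac{\hat a_1\mp i\hat a_2}{\sqrt2},\qquad \hat N_\pm=\hat a_\pm^\dagger\hat a_\pm . \label{ops}
\end{equation}
Then $L=\hat N_+-\hat N_-$, and one recovers (\ref{levels}) with $\Omega_\pm=\Omega\mp\omega(F+G)$ and $\Omega=\omega w$.

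The term with $L$ commutes with the rest of $\hat H$ at all times and only rotates the plane. In the rotating frame each Cartesian component obeys the Heisenberg equations
\begin{equation}
x'=\lambda(1+F^2)\,p,\qquad p'=-\lambda(1+G^2)\,x . \label{xp}
\end{equation}
Hence $(\hat a_j,\hat a_j^\dagger)$ is propagated by the solution of
\begin{equation}
T'=\begin{pmatrix}-i\lambda w&v\\ v&i\lambda w\end{pmatrix}T . \label{T}
\end{equation}
We write $T(I)$ for the propagator of (\ref{T}) across an interval $I$. For real $\lambda$,
\begin{equation}
T([s_0,s])=\begin{pmatrix}\alpha&\beta\\ \bar\beta&\bar\alpha\end{pmatrix},\qquad
|\alpha|^2-|\beta|^2=1,\qquad \|T^{\pm1}\|=|\alpha|+|\beta| . \label{ab}
\end{equation}

The passage from (\ref{ab}) to probabilities is standard \cite{mmt,per}. In the Heisenberg picture $\hat a_\pm(t)$ equals $\alpha\hat a_\pm(t_0)+\beta\hat a^\dagger_\mp(t_0)$ up to a phase. For the initial state $|n_+,n_-,t_0\rangle$ this gives
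\begin{align}
\langle\hat N_\pm(t)\rangle&=n_\pm+|\beta|^2(n_++n_-+1), \label{N}\\
\langle\hat H(t)\rangle&=E_{n_+,n_-}(t)+2\Omega(t)\,|\beta|^2(n_++n_-+1). \label{H}
\end{align}
By irreducibility, the matrix of the evolution operator between the eigenbases at $t_0$ and at $t$ is, up to phases, that of the squeezing operator
$$e^{\zeta\hat a_+^\dagger\hat a_-^\dagger}\,|\alpha|^{-(\hat N_++\hat N_-+1)}\,e^{-\zeta\hat a_+\hat a_-},\qquad \zeta=|\beta/\alpha| .$$
It conserves $n_+-n_-$. Put $l=|n_+-n_-|$ and $n=\min(n_+,n_-)$. Expanding the exponentials, we obtain the transition probabilities
\begin{equation}
{\cal P}_{n\to n'}=n!\,(n+l)!\,n'!\,(n'+l)!\left[\sum_{j=0}^{\min(n,n')}
\frac{(-1)^j\,\zeta^{n+n'-2j}\,|\alpha|^{-(2j+l+1)}}{j!\,(j+l)!\,(n-j)!\,(n'-j)!}\right]^2 . \label{P}
\end{equation}
For $|\alpha|\to\infty$ the term $j=0$ dominates, and
\begin{equation}
{\cal P}_{n\to n'}\sim\binom{n+l}{l}\binom{n'+l}{l}\,|\alpha|^{-2(l+1)} . \label{Pas}
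\end{equation}
Transitions are absent at all times only if $v\equiv0$. In general the problem is to find the behaviour of $|\alpha(s)|$.

\subsection{An adiabatic estimate}

Below, $c$ and $C$ are positive constants whose values may change, and $a\asymp b$ means $cb\le a\le Cb$. Put
$$R(\vartheta)={\rm diag}(e^{-i\vartheta},e^{i\vartheta}),\qquad \theta=v/w,\qquad
{\cal E}(I)=\sup_I|\theta|+\int_I\left(|\theta'|+|v\theta|\right)ds .$$
Let $\lambda$ be complex, with $|\lambda|\ge c$ and $|{\rm Im}\,\lambda|\int_Iw\le C$. In terms of Pauli matrices, the matrix in (\ref{T}) is $-i\lambda w\sigma_3+v\sigma_1$. The substitution $T=(1+Q)\tilde T$ with $Q=\theta\sigma_2/2\lambda$ gives
$$\tilde T'=\left[-i\lambda w\sigma_3+(1+Q)^{-1}(v\sigma_1Q-Q')\right]\tilde T .$$
The propagator of the first term and its inverse are bounded on $I$. For small ${\cal E}(I)$, Gronwall's inequality therefore yields
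\begin{equation}
T(I)=R\Big(\lambda\int_Iw\Big)+O({\cal E}(I)). \label{adiab}
\end{equation}

\subsection{Classes A and B}

We have
\begin{equation}
|\theta'|+|v\theta|\le\frac{|v'|+|v\,w'/w|+v^2}{w}. \label{numer}
\end{equation}
For the Newton-Hooke twists of class A, the ratios $F'/F$ and $F''/F$ are bounded at large $s$. The numerator in (\ref{numer}) is then bounded, while $w\ge|F|\ge cs^2$. In the Galilei case the numerator is $O(s^{-2})$ and $w\ge1$. In both cases $\theta\to0$, so ${\cal E}([s,\infty))\to0$.

By (\ref{adiab}), the matrix $R(-\lambda\int_{s_0}^sw)\,T([s_0,s])$ satisfies the Cauchy criterion as $s\to\infty$. Thus {\it in class A, for every $\lambda>0$, $|\alpha|$ has a finite limit}. The populations (\ref{P}) converge to a probability distribution with finite means (\ref{N}).

In class B the system (\ref{T}) is periodic, and Floquet's theorem applies. Let $\Delta={\rm Re}\,\alpha(s_0+2\pi)$. Then $|\alpha|$ is bounded if $|\Delta|<1$ and is $O(s)$ if $|\Delta|=1$. If $|\Delta|>1$, then $|\alpha|\asymp(|\Delta|+\sqrt{\Delta^2-1})^{s/2\pi}$.

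\section{Universal decay of the levels in class C}

We work with a larger family of backgrounds. Assume that for large $s$
\begin{equation}
F(s)=s^k\left[P(s)+P_1(s)\right],\qquad k\ge1, \label{hyp}
\end{equation}
where:
\begin{itemize}
\item $P$ is a real trigonometric polynomial with $d\ge1$ zeros per period $2\pi$, of orders $q_1,\dots,q_d$;
\item $P_1$ and each of its derivatives are $O(1/s)$;
\item at distance $o(1)$ from each large zero of $P$ there is a zero of $F$ of the same order.
\end{itemize}
The last condition is automatic for simple zeros. By (\ref{rec}), class C satisfies all three, with $k=\nu-2$ and $P=\tilde\kappa\,\nu(\nu-1)\varphi_\mu$.

We keep $F$ and $G$ fixed and vary $\lambda=\xi+iy$. The real part $\xi$ ranges over a compact interval $\Lambda\subset(0,\infty)$. Constants may depend on $F$, $G$, $s_0$ and $\Lambda$.

\subsection{Division into cells}

Number the large zeros of $F$ in increasing order, so that $z_j=2\pi j/d+O(1)$. Their orders $q_j$ are $d$-periodic. The point $z_j$ is a simple zero of the $(q_j-1)$-th derivative of $P+P_1$, so it lies within $O(1/j)$ of a zero of $P$. Put $s_j=(z_j+z_{j+1})/2$ and $I_j=[s_{j-1},s_j]$.

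By Taylor's formula with integral remainder, the quotient $(P+P_1)(z_j+u)/u^{q_j}$ is $O(1/j)$-close in $C^2$ to the analogous quotient for $P$, which has no zeros on the cell. Hence on $I_j$, for large $j$,
\begin{equation}
F(z_j+u)=A_ju^{q_j}\psi_j(u),\qquad |A_j|\asymp j^k,\quad \psi_j(0)=1,\quad \psi_j\asymp1,\quad |\psi_j'|+|\psi_j''|\le C . \label{local}
\end{equation}
In particular $|v|\le C+CA_j^2|u|^{2q_j-1}/(1+A_j^2u^{2q_j})$, and so
\begin{equation}
\int_{I_j}|v|\,ds\le C\log j . \label{vlog}
\end{equation}

Define the phase lengths
$$\ell_j^-=\int_{s_{j-1}}^{z_j}w,\qquad \ell_j^+=\int_{z_j}^{s_j}w,\qquad \ell_j=\ell_j^++\ell_{j+1}^- .$$
Since $w=s^k|P|\sqrt{1+G^2}+O(s^{k-1})$, we have
\begin{equation}
\ell_j^\pm\asymp j^k,\qquad \ell_j=c_j\,j^k\left(1+O(1/j)\right),\qquad c_{j+d}=c_j>0 . \label{ell}
\end{equation}

\subsection{Passage through one zero}

The connection problem at a multiple turning point is classical \cite{olver}. We derive the uniform version that we need, for $0\le y\le j^{-k}$. Write $q=q_j$, $B=1+G^2$ and $B_0=B(z_j)$. Define $h$ and $Y$ by
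$$\xi\sqrt{B_0}\,|A_j|\,h^{q+1}=1,\qquad Y=h^{-1/(3q+3)} .$$
Then $h\asymp j^{-k/(q+1)}$ and $y\le Ch$.

On the two outer parts of the cell, where $|u|\ge hY$, formula (\ref{local}) gives
$$w\asymp|u|^qh^{-q-1},\qquad |v|+|w'/w|\le C/|u|,\qquad |v'|\le C/u^2 .$$
Hence (\ref{adiab}) holds there with ${\cal E}=O(Y^{-q-1})$.

On the inner part put $u=hU$ and $X=\xi B_0hx$. The system (\ref{xp}) becomes
$$\frac{dX}{dU}=\frac\lambda\xi\left(\xi^2B_0h^2+U^{2q}\psi_j^2\right)p,\qquad \frac{dp}{dU}=-\frac{\lambda B}{\xi B_0}X .$$
For $|U|\le Y$ its coefficients differ by $O(hY^{2q+1})$ from those of
\begin{equation}
dX/dU=U^{2q}p,\qquad dp/dU=-X . \label{model}
\end{equation}

Let $\gamma=1/(2q+2)$ and $\vartheta=|U|^{q+1}/(q+1)$. The even and odd solutions of (\ref{model}) are the Bessel functions $p=|U|^{1/2}J_{-\gamma}(\vartheta)$ and $p={\rm sgn}(U)|U|^{1/2}J_\gamma(\vartheta)$. After normalization they behave for $U\to+\infty$ as
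$$U^{q/2}p=\cos(\vartheta+\phi_\pm)+O(1/\vartheta),\qquad U^{-q/2}X=\sin(\vartheta+\phi_\pm)+O(1/\vartheta).$$
Here $\phi_\pm=\pm\pi\gamma/2-\pi/4$, and the upper sign refers to the even solution. Up to $O(1/\vartheta)$, the combination $|U|^{-q/2}X+i|U|^{q/2}p$ therefore equals $\pm ie^{i(\vartheta+\phi_\pm)}$ at $U=-Y$ and $ie^{-i(\vartheta+\phi_\pm)}$ at $U=Y$.

It follows that, in the variables $Y^{-q/2}X\pm iY^{q/2}p$, the propagator of (\ref{model}) from $-Y$ to $Y$ is $R(\vartheta)[S_j+O(1/\vartheta)]R(\vartheta)$, with $\vartheta$ evaluated at $Y$. The first row $(\alpha_j,\beta_j)$ of $S_j$ solves $\alpha_je^{2i\phi_\pm}-\beta_j=\pm1$. This gives
\begin{equation}
S_j=\begin{pmatrix}\alpha_j&\beta_j\\ \bar\beta_j&\alpha_j\end{pmatrix},\qquad
\alpha_j=\frac1{\sin\frac{\pi}{2q_j+2}},\qquad \beta_j=-i\cot\frac{\pi}{2q_j+2}. \label{S}
\end{equation}

Three errors arise on returning to the true system.

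{\bf 1)} A unimodular fundamental matrix $W$ of (\ref{model}) satisfies $\|W^{\pm1}\|\le CY^{q/2}$ for $|U|\le Y$. By Gronwall's inequality the true propagator is $W(Y)[1+O(hY^{3q+2})]W(-Y)^{-1}$. In the variables just introduced, $W(\pm Y)$ and their inverses are bounded.

{\bf 2)} At $U=\pm Y$ we have $Z=\xi B_0hY^{-q}(1+O(hY))$. Those variables thus agree with the ones in (\ref{ops}) up to a common scalar and a matrix $1+O(hY)$.

{\bf 3)} The integral $\lambda\int w$ over either half of the inner part is $\vartheta+O(hY^{q+2})$.

All three errors are $O(1/Y)$, and all the matrices $R$ which occur are bounded together with their inverses. Multiplying the inner and outer propagators, we get
\begin{equation}
T(I_j)=R(\lambda\ell_j^+)\,\tilde S_j\,R(\lambda\ell_j^-),\qquad \tilde S_j=S_j+O(j^{-\delta_0}). \label{cell}
\end{equation}
Here $\delta_0=\min_i k/[3(q_i+1)^2]$, and the estimate is uniform for $\xi\in\Lambda$ and $0\le y\le j^{-k}$.

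The error bounds in (\ref{cell}) need not be summable, and for real $\lambda$ we have no control of their effect on a long product. We therefore move $\lambda$ slightly off the real axis.

\subsection{Continuation to complex frequency}

For $y\ge0$, every vector solution $(e_1,e_2)$ of (\ref{T}) satisfies
$$\left(|e_1|^2-|e_2|^2\right)'=2yw\left(|e_1|^2+|e_2|^2\right)\ge0 .$$
Let $T=T(I)$. The initial vector $(1,0)$ gives $|T_{11}|^2\ge1+|T_{21}|^2$. The initial vector $(-T_{12}/T_{11},1)$ ends with $e_1=0$ and $e_2\neq0$, which gives $|T_{12}|<|T_{11}|$. So the ratios
$$r^+(I)=T_{21}/T_{11},\qquad r^-(I)=T_{12}/T_{11}$$
lie in the open unit disc. Since $T$ is entire in $\lambda$, the function ${\cal L}_I(\lambda)=\log|T_{11}|$ is harmonic and nonnegative on the closed upper half-plane.

A point $s$ divides $I$ into an earlier part $I_<$ and a later part $I_>$. Put $b_s=r^-(I_>)\,r^+(I_<)$. Then
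$$T_{11}(I)=T_{11}(I_>)T_{11}(I_<)(1+b_s),\qquad \partial_\lambda T(I)=-i\int_Iw\,T(I_>)\sigma_3T(I_<)\,ds .$$
Consequently
$$\partial_y{\cal L}_I=\int_Iw\;{\rm Re}\,\frac{1-b_s}{1+b_s}\,ds>0 .$$

For a nonnegative harmonic function on the closed half-plane, the Poisson integral of its boundary values does not exceed the function. We apply this at the point $i$ to $\partial_y{\cal L}_I(\,\cdot+iy')$ and integrate over $0\le y'\le y$. The result is the first inequality in
\begin{equation}
\int_{\mathbb R}\frac{|{\cal L}_I(\xi+iy)-{\cal L}_I(\xi)|}{\pi(1+\xi^2)}\,d\xi
\le{\cal L}_I(i+iy)-{\cal L}_I(i)\le y\,{\cal L}_I(i)\le y\int_I(w+|v|)\,ds . \label{shift}
\end{equation}
The second is Harnack's inequality, and the third follows from Gronwall's inequality for (\ref{T}).

\subsection{Removal of the errors}

Fix $\varepsilon=\min\{\delta_0/10,\,1/(12d+8)\}$. For a large integer $J$ put
$$J_0=\lceil J^{1-\varepsilon/k}\rceil,\qquad y=J^{-k-\varepsilon},\qquad I=[s_{J_0},s_J] .$$
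For $J_0<j\le J$, formula (\ref{cell}) applies with error $O(J^{-5\varepsilon})$, because $J_0\ge J^{1/2}$. Also, by (\ref{ell}),
\begin{equation}
\eta\le y\ell_j^\pm\le CJ^{-\varepsilon},\qquad \eta=cJ^{-2\varepsilon}. \label{eta}
\end{equation}

The map $\Phi_j(z)=(\bar\beta_j+\alpha_jz)/(\alpha_j+\beta_jz)$ is an automorphism of the unit disc. Let $\tilde\Phi_j$ be the map formed in the same way from $\tilde S_j$. On the closed disc, $\tilde\Phi_j-\Phi_j=O(J^{-5\varepsilon})$. By (\ref{cell}), the numbers $r_j=r^+([s_{J_0},s_j])$ obey
\begin{equation}
r_j=e^{2i\lambda\ell_j^+}\,\tilde\Phi_j\big(e^{2i\lambda\ell_j^-}r_{j-1}\big),\qquad r_{J_0}=0, \label{ric}
\end{equation}
and
\begin{equation}
{\cal L}_I(\lambda)=\sum_{J_0<j\le J}\Big[y(\ell_j^++\ell_j^-)+
\log\big|(\tilde S_j)_{11}+(\tilde S_j)_{12}\,e^{2i\lambda\ell_j^-}r_{j-1}\big|\Big]. \label{sum}
\end{equation}

Let $r_j^0$ solve (\ref{ric}) with $\Phi_j$ in place of $\tilde\Phi_j$. We compare the two sequences in the Poincar\'e metric $|dz|/(1-|z|^2)$. In this metric $\Phi_j$ is an isometry, and multiplication by $e^{2i\lambda\ell_j^\pm}$ has Lipschitz constant at most $e^{-2\eta}$. Replacing $\tilde\Phi_j$ by $\Phi_j$ in a single step moves the image by a Euclidean distance $O(J^{-5\varepsilon})$, inside the disc $|z|\le1-\eta$. Therefore
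$${\rm dist}(r_j,r_j^0)\le e^{-\eta}\,{\rm dist}(r_{j-1},r^0_{j-1})+CJ^{-5\varepsilon}/\eta .$$
Summing the geometric series gives $|r_j-r_j^0|\le CJ^{-5\varepsilon}\eta^{-2}\le CJ^{-\varepsilon}$.

Since $|\beta_j/\alpha_j|\le1-c$, formula (\ref{sum}) now becomes
\begin{equation}
{\cal L}_I(\xi+iy)=\sum_{J_0<j\le J}\left(\log\alpha_j+{\rm Re}\,D_j\right)+O(J^{1-\varepsilon}),\qquad
D_j=\log\Big(1+\frac{\beta_j}{\alpha_j}\rho_j\Big). \label{sum2}
\end{equation}
Here $\rho_j=e^{2i\lambda\ell_j^-}r^0_{j-1}$ is determined by
\begin{equation}
\rho_{J_0+1}=0,\qquad \rho_{j+1}=\zeta_j\Phi_j(\rho_j),\qquad \zeta_j=e^{2i\lambda\ell_j}. \label{rho}
\end{equation}

\subsection{Cancellation of the interference terms}

The terms $D_j$ are the ones which the random phase assumption discards. We now show that their sum is small.

For the moment regard the $\zeta_i$ in (\ref{rho}) as independent variables in the unit polydisc. Then $D_j$ is holomorphic, is bounded by $C$, and vanishes at the origin. At the actual values we have $|\zeta_i|\le e^{-\eta}$. Cauchy's estimate for the function $z\mapsto D_j(z\zeta)$ on $|z|<e^\eta$ then bounds the homogeneous part of degree $n$ by $Ce^{-\eta n}$. Let $D_j^K$ be the Taylor polynomial of total degree $K=\lceil J^{3\varepsilon}\rceil$. For all real $\xi$,
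\begin{equation}
|D_j-D_j^K|\le C\eta^{-1}e^{-\eta K}\le C/J,\qquad |D_j^K|\le C . \label{trunc}
\end{equation}

Setting $\zeta_{i'}=0$ for some $i'<j$ makes $D_j$ independent of all $\zeta_i$ with $i<i'$. Hence a monomial of $D_j$ which contains $\zeta_i$ also contains $\zeta_{i+1},\dots,\zeta_{j-1}$. Thus $D_j^K$ involves only the indices $j-K\le i<j$.

As a function of $\xi$, therefore, $D_j^K$ is a finite sum of exponentials with frequencies $2\sum_{j-K\le i<j}n_i\ell_i$, where $n_i\ge0$ and $1\le\sum n_i\le K$. No term in such a frequency is negative. By (\ref{ell}), each frequency consequently has the form
\begin{equation}
a\,j^k\left(1+O(K/J_0)\right),\qquad
a\in{\cal K}=\Big\{2\sum_{i=1}^dn_ic_i:\ n_i\in\mathbb Z_{\geq0},\ 1\le\sum_{i=1}^d n_i\le K\Big\}. \label{freq}
\end{equation}
The set ${\cal K}$ has at most $(K+1)^d$ elements, all of them at least $c$.

Take $\chi(\xi)=C\sin^2(c\xi)/\xi^2$, with the constants chosen so that $\chi\ge1$ on $\Lambda$ and the Fourier transform of $\chi$ vanishes outside $[-1,1]$. The integral
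$$\int_{\mathbb R}D_j^K\,\overline{D_{j'}^K}\,\chi\,d\xi$$
is bounded by $C$. It vanishes unless a frequency of $D_j^K$ lies within distance 1 of a frequency of $D_{j'}^K$. All frequencies are at least $cJ_0$, so by (\ref{freq}) this requires
$$j'=(a/a')^{1/k}\,j\left(1+O(K/J_0)\right)\qquad\text{for some }a,a'\in{\cal K}.$$
For given $j$, $a$ and $a'$, at most $CJK/J_0\le CJ^{4\varepsilon}$ indices $j'\le J$ satisfy this relation. There are at most $CJ^{6d\varepsilon}$ pairs $(a,a')$. Hence
\begin{equation}
\int_\Lambda\Big|\sum_{J_0<j\le J}D_j^K\Big|^2d\xi\le CJ^{1+(6d+4)\varepsilon}\le CJ^{3/2}. \label{var}
\end{equation}

\subsection{The growth law}

By (\ref{vlog}) and (\ref{ell}), the right-hand side of (\ref{shift}) is $O(yJ^{k+1})=O(J^{1-\varepsilon})$. We combine this with (\ref{sum2}), (\ref{trunc}), (\ref{var}) and the Schwarz inequality, and obtain
$$\int_\Lambda\Big|{\cal L}_I(\xi)-\sum_{J_0<j\le J}\log\alpha_j\Big|\,d\xi\le CJ^{1-\varepsilon}.$$

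For real $\lambda$, formula (\ref{ab}) shows that $\log|T_{11}|$ and $\log\|T^{\pm1}\|$ differ by at most $\log2$. By (\ref{cell}), adding one cell changes $\log\|T\|$ by $O(1)$. Restoring the interval $[s_0,s_{J_0}]$ thus costs $O(J_0)$. With
\begin{equation}
\Gamma=-\frac1\pi\sum_{i=1}^d\log\sin\frac{\pi}{2q_i+2}, \label{Gamma}
\end{equation}
we arrive at
$$\int_\Lambda\big|\log|\alpha(s_J)|^2-\Gamma s_J\big|\,d\lambda\le CJ^{1-\varepsilon/k}.$$

The integrand exceeds $J^{1-\varepsilon/2k}$ only on a set of measure at most $CJ^{-\varepsilon/2k}$. Choose an integer $M>2k/\varepsilon$ and let $J$ run through the $M$-th powers. These measures are then summable. By the Borel-Cantelli lemma, almost every $\lambda\in\Lambda$ lies in only finitely many of the sets.

Between consecutive $M$-th powers there are $O(J^{1-1/M})$ cells, and by (\ref{vlog}) an incomplete cell changes $\log\|T\|$ by $O(\log J)$. Since $\Lambda$ was arbitrary, we have proved the following statement, with $\delta=1/M$.

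\medskip
\noindent{\it For every $F$ satisfying the assumptions listed with (\ref{hyp}), every smooth $2\pi$-periodic $G$, and Lebesgue almost every $\lambda>0$,}
\begin{equation}
\log|\alpha(s)|^2=\Gamma s+O(s^{1-\delta}),\qquad s\to\infty . \label{law}
\end{equation}
{\it The exponent $\delta>0$ depends only on $k$ and $q_1,\dots,q_d$. The implied constant may depend on $\lambda$.}
\medskip

In class C with $\mu=0,1$ there are two simple zeros per period, and $\sin^2(\pi/4)=1/2$. For $\mu=2$ there is one double zero, and $\sin(\pi/6)=1/2$. In every case
\begin{equation}
\Gamma=\frac{\log2}{\pi}.
\end{equation}
We insert (\ref{law}) into (\ref{H}) and (\ref{Pas}), and use $\omega\le\Omega(t)\le Ct^k$ and $0\le\Omega_\pm\le2\Omega$. This gives the main result.

\medskip
\noindent{\it For every twist of class C, every $\tilde\kappa\ne0$, every smooth $2\pi$-periodic $G$ and almost every $\omega\tau$, the formulas (\ref{main}) hold for all levels $(n_+,n_-)$.}
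\medskip

For $g=0$ and fixed $m$ and $\tau$, Fubini's theorem gives the same conclusion for almost every pair $(\omega,\kappa)$.

\subsection{Exceptional frequencies}

The words ``almost every'' cannot be dropped. Take $(\mu,\nu)=(0,3)$ and $g=0$. Then $F=6\tilde\kappa\,(s-\sin s)\cos s$ and $z_j=(j-\frac12)\pi$. The integral of $|F|$ from $z_j$ to $z_{j+1}$ is $12\pi|\tilde\kappa|j$. The integral of $\sqrt{1+F^2}-|F|$ tends to zero by dominated convergence. Hence $\ell_j=12\pi|\tilde\kappa|j+o(1)$.

If $12|\tilde\kappa|\lambda$ is an integer, then $R(\lambda\ell_j)=\pm1+o(1)$. By (\ref{cell}), up to signs and bounded outer factors, $T$ is then a product of matrices converging to the matrix (\ref{S}) with $q_j=1$. Its eigenvalues are $\sqrt2\pm1$. Any narrow cone around its expanding eigenvector is preserved by all sufficiently late factors, so
$$\log|\alpha(s_J)|=J\log(1+\sqrt2)+o(J).$$
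At these frequencies the energy grows by the factor $3+2\sqrt2$, rather than 2, per time $\pi\tau$.

\section{Stability of the Landau levels}

We now impose the Landau condition $fg=1$ of \cite{dasz}, that is, $G=1/F$. The model exists only as long as $f\ne0$. Let $t_0>0$ and $f(t_0)>0$; the opposite sign of $f$ interchanges the labels $\pm$. Then $\hat H=\Omega(t)(2\hat N_-+1)$, and
\begin{equation}
w=F+\frac1F,\qquad v=-\frac{F'}{2F},\qquad \theta=-\frac{F'}{2(1+F^2)} .
\end{equation}
Formulas (\ref{T})--(\ref{adiab}) remain valid. By (\ref{N}), the mean Landau level number satisfies $\langle\hat N_-\rangle+1\asymp|\alpha|^2$.

In class A the estimates which follow (\ref{numer}) hold unchanged. The populations of the Landau levels therefore converge as $t\to\infty$.

In classes B and C the function $f$ has a first zero $t_*=\tau s_*$ after $t_0$. Let $q$ be its order, and put $u=s_*-s$. If $q\ge2$, then $\theta\to0$ as $u\to0$, while $\theta'$ and $v\theta=O(u^{q-2})$ stay bounded. Hence ${\cal E}([s,s_*))\to0$, and $|\alpha|$ has a finite limit as $t\to t_*$.

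Let finally $q=1$, and put $b=|F'(s_*)|$. The variable $\vartheta=\int_{s_0}^sw=-b^{-1}\log u+O(1)$ runs to infinity, and $\theta=b/2+O(u)$. Equation (\ref{T}) becomes
\begin{equation}
\frac{dT}{d\vartheta}=\left[{\cal M}+O(e^{-b\vartheta})\right]T,\qquad
{\cal M}=\begin{pmatrix}-i\lambda&b/2\\ b/2&i\lambda\end{pmatrix}.
\end{equation}
The eigenvalues of ${\cal M}$ are $\pm\sqrt{b^2/4-\lambda^2}$.

For $b<2\lambda$ the matrices $e^{\pm\vartheta{\cal M}}$ are bounded, and for $b=2\lambda$ they equal $1\pm\vartheta{\cal M}$. In both cases $e^{-\vartheta{\cal M}}T$ solves a linear system with integrable coefficients, so it is bounded together with its inverse.

For $b>2\lambda$ we use Levinson's theorem \cite{cl}. It states that an integrable perturbation of a constant system with distinct eigenvalues has a basis of solutions asymptotic to the unperturbed exponential ones.

Thus $\|T\|\asymp\|e^{\vartheta{\cal M}}\|$ in all three cases. Introduce the dimensionless slope
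$$\varsigma=\frac{b}{2\lambda}=\frac m2\left|\frac{df}{dt}(t_*)\right| .$$
Then, as $t\to t_*$,
\begin{equation}
\langle\hat N_-(t)\rangle+1\asymp
\begin{cases}
1,&\varsigma<1,\\[2pt]
\log^2\big(\tau/(t_*-t)\big),&\varsigma=1,\\[2pt]
\big(\tau/(t_*-t)\big)^{\sqrt{1-\varsigma^{-2}}},&\varsigma>1 .
\end{cases} \label{landau}
\end{equation}
Hence {\it the mean Landau level number diverges in finite time if and only if $f$ reaches zero with $m|df/dt|\ge2$}. This holds for every $\omega$.

\section{Final remarks}

We have determined the evolution of the levels (\ref{levels}) on all the space-times (\ref{space}), both for a $2\pi\tau$-periodic momentum deformation and under the Landau condition. In class A the populations settle down, so the instantaneous levels keep their meaning at late times. In class B this depends on the Floquet discriminant. In class C an arbitrarily small deformation empties every level, for almost every frequency, at a rate fixed by $\tau$ and the angular momentum alone. The Landau levels have the sharp threshold (\ref{landau}).

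Formula (\ref{law}) also applies to sums of twists of $NH_-$. By (\ref{rec}), an unbounded linear combination of the products $\varphi_\mu\varphi_\nu$ has the form (\ref{hyp}) with $P$ of degree at most one. If $P$ changes sign, it has two simple zeros per period, and (\ref{main}) holds again.

The laws (\ref{main}) are asymptotic, and the time at which they set in depends on the parameters. We have not optimized $\delta$, nor have we described the exceptional frequencies beyond the examples of Section 4.7.

\end{document}
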